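\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator\sfact{sf}
\newcommand\bigO[1]{O\!\left(#1\right)}
\newcommand\indicator[1]{\boldsymbol{1}_{\{#1\}}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}

\title{A short proof of the asymptotic enumeration of directed ordered acyclic
graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A directed ordered acyclic graph (DOAG) is an unlabelled acyclic digraph in
  which the sources, and the edges leaving each vertex, are totally ordered.
  P\'epin and Viola proved that the number of DOAGs with~$n$ vertices is
  $c\,n^{-1/2} e^{n-1} \prod_{k<n} k!$ up to a relative error~$O(1/n)$, and
  that the same holds for DOAGs with a single source.
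  Their proof rests on an encoding of these graphs by integer matrices.

  We give a short, elementary proof of this theorem, with the same error terms.
  Once the vertices are labelled and the order on the sources is forgotten, one
  double counting argument gives all the factorial moments of the number of
  sources, and the theorem follows from these moments.
\end{abstract}

\section{Introduction}\label{sec:intro}

A directed acyclic graph (DAG) is a directed graph without directed cycles.
Such graphs describe, among many other things, expressions and trees whose
repeated parts are stored only once.
In that setting the children of a vertex come in a definite order, like the
arguments of a function.
Directed ordered acyclic graphs (DOAGs) were introduced by Genitrini, P\'epin
and Viola~\cite{GPV2021} to take this order into account, and this note is about
their asymptotic number.
We review the relevant earlier work before explaining our argument.

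\subsection{Background on DAGs and DOAGs}

\paragraph{Labelled graphs}

The enumeration of labelled DAGs goes back to Robinson~\cite{Robinson1973} and
Stanley~\cite{Stanley1973}.
Robinson's method is to count DAGs in which some of the sources are marked, and
then to apply inclusion-exclusion.
It was developed by Gessel~\cite{Gessel1996}, see also~\cite[\S 4]{AGGL2019},
and extended to weighted DAGs by Tian and He~\cite{TH2009}.
The number of sources of a uniform labelled DAG was studied by
Liskovets~\cite{Liskovets1975}.

\paragraph{Graphs with ordered edges}

Acyclic deterministic automata are acyclic multigraphs with ordered out-edges
and a fixed out-degree.
Liskovets~\cite{Liskovets2006} counted the labelled ones by Robinson's method.
He then counted the unlabelled single-source ones by observing that they have no
symmetry, see also Callan~\cite{Callan2008}.

For DOAGs, P\'epin and Viola~\cite[Theorem~4]{PV2025} showed that the
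number~$D_n$ of objects with~$n$ vertices satisfies
\begin{equation*}
  D_n = \frac{c}{\sqrt n}\, e^{n-1} \prod_{k=0}^{n-1} k!\,
  \left(1 + \bigO{n^{-1}}\right)
  \quad\text{for some~$c > 0$.}
\end{equation*}
We know of no proof other than theirs, which has four stages.
A vertex-by-vertex decomposition first gives each DOAG a canonical labelling.
The matrices that encode DOAGs under this labelling are then characterised.
Next, two families of such matrices are counted, giving a lower bound on~$D_n$
and a logarithmic improvement of it.
Finally, the matrices are split into four cases, and the improved bound is used
to bootstrap the resulting approximate recurrence.

\subsection{Contributions}

We prove the full statement of this theorem without any of these four stages.
Instead of selecting one labelling of each DOAG we count all of them, and we
drop the order on the sources.
A source can then be added to a graph with an arbitrary list of children, so
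that no compatibility condition has to be described.
Let~$a_n$ be the number of these labelled graphs divided by~$n!$, let~$K_n$ be
the number of sources of a uniform one, and let~$v_n \sim e\,n!$ be the number
of lists of distinct elements of an~$n$-element set.
The whole combinatorial content of the proof is
\begin{equation*}
  D_n = a_n\, \EE[K_n!]
  \qquad\text{and}\qquad
  \EE[K_n (K_n - 1) \cdots (K_n - j + 1)] = v_{n-j}^{\,j}\,\frac{a_{n-j}}{a_n}.
\end{equation*}
The second identity is used in both directions.
Together with the trivial bounds~$1 \leq K_n \leq n$, it forces~$\EE[K_n] = 1 +
\frac{1}{2n} + O(n^{-2})$.
For~$j = 1$, it turns this estimate into one for~$a_n / a_{n-1}$, and the
term~$\frac{1}{2n}$ produces the factor~$n^{-1/2}$.

The marking of sources is Robinson's idea, and the passage through labelled
objects follows Liskovets.
The use of the numbers~$v_n$ and the last step, a summation of logarithms of
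ratios, are as in~\cite{PV2025}.
What we add is the observation that, for DOAGs, the moment identity controls its
own error terms.
No result of~\cite{PV2025} is used.
The only external fact is Barnes' formula for a product of factorials, and it
serves only to rewrite the final answer.

\subsection{Outline of the paper}

Section~\ref{sec:def} defines the objects and establishes the two identities
above.
Section~\ref{sec:asympt} states the theorem and proves it.
Section~\ref{sec:more}, which the proof does not need, derives exact formulas
and the next term of the expansion.

\section{Definitions and counting identities}\label{sec:def}

All graphs are finite and have no multiple edges.
A \emph{source} is a vertex with no incoming edge.
We write~$(x)_j = x (x-1) \cdots (x-j+1)$, with~$(x)_0 = 1$.

\begin{definition}[Locally ordered DAG]
  A locally ordered DAG on a set~$V$ assigns to each vertex of~$V$ a list,
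  possibly empty, of distinct vertices called its children, in such a way that
  the edges going from each vertex to its children form no directed cycle.
\end{definition}

\begin{definition}[DOAG~\cite{GPV2021,PV2025}]
  A DOAG is a locally ordered DAG together with a total order on its sources.
  Two DOAGs are identified when some bijection between their vertices preserves
  the lists of children and the order on the sources.
\end{definition}

Let~$D_{n,k}$ be the number of DOAGs with~$n$ vertices and~$k$ sources, and
put~$D_n = \sum_k D_{n,k}$ and~$D_n^\star = D_{n,1}$.
Let~$A_n$ be the number of locally ordered DAGs on~$\{1, \ldots, n\}$,
with~$A_0 = 1$, and put~$a_n = A_n / n!$.
For~$n \geq 1$, let~$K_n$ be the number of sources of one of these~$A_n$ graphs,
chosen uniformly at random.
Thus~$1 \leq K_n \leq n$.

\subsection{Labelling the vertices}

\begin{lemma}[From DOAGs to labelled graphs]\label{lem:label}
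  For~$n \geq 1$ we have~$D_{n,k} = k!\, a_n\, \PP[K_n = k]$.
  In particular,
  \begin{equation*}
    D_n^\star = a_n\, \PP[K_n = 1]
    \qquad\text{and}\qquad
    D_n = a_n\, \EE[K_n!].
  \end{equation*}
\end{lemma}

\begin{proof}
  An automorphism of a DOAG fixes each source, since the sources are totally
  ordered.
  If it fixes a vertex, it fixes each of its children for the same reason.
  Every vertex can be reached from a source, so the automorphism is the
  identity.
  Each DOAG with~$n$ vertices therefore has~$n!$ distinct labellings.
  A labelled DOAG with~$k$ sources is a locally ordered DAG with~$k$ sources
  together with one of the~$k!$ orders on them.
  Hence~$n!\, D_{n,k} = k!\, A_n\, \PP[K_n = k]$.
\end{proof}

\subsection{Marking the sources}

Let~$v_n$ be the number of lists, possibly empty, of distinct elements of
an~$n$-element set.
Sorting these lists by their first element, or by their length, gives for~$n
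\geq 1$
\begin{equation*}
  v_n = 1 + n v_{n-1}
  \qquad\text{and}\qquad
  v_n = \sum_{d=0}^n (n)_d = n! \sum_{p=0}^n \frac{1}{p!}.
\end{equation*}
Iterating~$v_n \geq n v_{n-1}$, we get
\begin{equation}\label{eq:v:ineq}
  v_{n-1} \geq (n-1)_{j-1}\, v_{n-j} \qquad (1 \leq j \leq n).
\end{equation}
The second formula shows that~$0 < e\,n! - v_n \leq \sum_{i \geq 1} (n+1)^{-i} =
1/n$ and so, with much room to spare,
\begin{equation}\label{eq:v:asympt}
  \frac{v_{n-1}}{e\,(n-1)!} = 1 + \bigO{n^{-3}}
  \qquad\text{and}\qquad
  \frac{v_{n-2}}{v_{n-1}} = \frac{1}{n-1} + \bigO{n^{-3}}.
\end{equation}

We denote the factorial moments of~$K_n$ by~$m_{n,j} = \EE[(K_n)_j]$ and its
mean by~$\mu_n = m_{n,1}$.

\begin{lemma}[Moments of the number of sources]\label{lem:moments}
  For~$n \geq 1$ and~$0 \leq j \leq n$, we have
  \begin{equation}\label{eq:moments}
    m_{n,j} = v_{n-j}^{\,j}\, \frac{a_{n-j}}{a_n}.
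  \end{equation}
  As a consequence,~$\mu_n = v_{n-1} a_{n-1} / a_n$ and
  \begin{equation}\label{eq:rec}
    m_{n,j} = \mu_n\, \frac{v_{n-j}}{v_{n-1}}\, m_{n-1,j-1}
    \qquad (2 \leq j \leq n).
  \end{equation}
\end{lemma}

\begin{proof}
  The number~$A_n m_{n,j}$ counts the locally ordered DAGs on~$\{1, \ldots, n\}$
  with a marked sequence of~$j$ distinct sources.
  To build one, choose the sequence in~$(n)_j$ ways, a locally ordered DAG on
  the unmarked vertices in~$A_{n-j}$ ways, and for each marked vertex a list of
  unmarked children in~$v_{n-j}$ ways.
  All choices are allowed, because a vertex with no incoming edge lies on no
  cycle.
  Thus~$A_n m_{n,j} = (n)_j A_{n-j} v_{n-j}^{\,j}$, and dividing by~$n!$
  gives~\eqref{eq:moments}.
  To obtain~\eqref{eq:rec}, apply~\eqref{eq:moments} to each of~$m_{n,j}$,
  $m_{n,1}$ and~$m_{n-1,j-1}$.
\end{proof}

\section{Asymptotic results}\label{sec:asympt}

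We can now prove the theorem of P\'epin and Viola.
We write~$\sfact(k) = \prod_{i=0}^k i!$ for the super factorial of~$k$,
and~$\zeta$ for the Riemann zeta function.

\begin{theorem}[{\cite[Theorem~4]{PV2025}}]\label{thm:main}
  There is a constant~$c > 0$ such that, as~$n \to \infty$,
  \begin{align*}
    D_n
    &= \left(1 + \bigO{n^{-1}}\right) D_n^\star
    = \frac{c}{\sqrt n}\, e^{n-1} \sfact(n-1) \left(1 + \bigO{n^{-1}}\right) \\
    &\sim c\, e^{\zeta'(-1) - 1}\, n^{-7/12}\, \big(e \sqrt{2\pi}\big)^n\,
      e^{-\frac34 n^2}\, n^{n^2/2}.
  \end{align*}
\end{theorem}

Besides Section~\ref{sec:def}, the proof uses two Bonferroni inequalities: for
every integer~$k \geq 1$,
\begin{equation}\label{eq:bonf}
  1 + \frac{(k)_2}{2} - \frac{(k)_3}{6} \;\leq\; k \;\leq\; 1 + \frac{(k)_2}{2}.
\end{equation}
They hold because the two gaps are equal to~$\binom{k-1}{3}$
and~$\binom{k-1}{2}$ respectively.

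\subsection{A bound on the moments}

\begin{lemma}[The higher moments are small]\label{lem:bound}
  For~$2 \leq j \leq n$, we have~$m_{n,j} \leq 4 / (n-1)_{j-1}$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:rec} and~\eqref{eq:v:ineq},
  \begin{equation}\label{eq:key}
    m_{n,j} \leq \mu_n\, \frac{m_{n-1,j-1}}{(n-1)_{j-1}}.
  \end{equation}
  The fraction is at most~$1$ because~$K_{n-1} \leq n-1$, so that~$m_{n,j} \leq
  \mu_n$.
  The upper bound in~\eqref{eq:bonf} now gives~$\mu_n \leq 1 + m_{n,2}/2 \leq 1
  + \mu_n/2$, that is,~$\mu_n \leq 2$.
  Since also~$\mu_1 = 1$, we have shown that~$m_{n,j} \leq 2$ whenever~$1 \leq j
  \leq n$.
  The right-hand side of~\eqref{eq:key} is thus at most~$4 / (n-1)_{j-1}$.
\end{proof}

\subsection{Obtaining the equivalent}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We take~$n \geq 3$ and proceed in three steps.

  \medskip\noindent
  \textbf{Step 1: reduction to~$\boldsymbol{a_n}$.}\quad
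  By Lemma~\ref{lem:bound}, we have~$m_{n,2} \leq \frac{4}{n-1}$, and each of
  the~$n-2$ moments~$m_{n,3}, \ldots, m_{n,n}$ is at
  most~$\frac{4}{(n-1)(n-2)}$.
  Hence~$\sum_{j=2}^n m_{n,j} \leq \frac{8}{n-1}$.
  Since~$k! = (k)_k$, every integer~$k$ between~$1$ and~$n$ satisfies
  \begin{equation*}
    1 - (k)_2 \;\leq\; \indicator{k = 1} \;\leq\; k!
    \;\leq\; 1 + \sum_{j=2}^n (k)_j.
  \end{equation*}
  Taking expectations at~$k = K_n$ and using Lemma~\ref{lem:label}, we get
  \begin{equation}\label{eq:sandwich}
    1 - \frac{4}{n-1} \;\leq\; \frac{D_n^\star}{a_n} \;\leq\; \frac{D_n}{a_n}
    \;\leq\; 1 + \frac{8}{n-1}.
  \end{equation}

  \medskip\noindent
  \textbf{Step 2: the mean number of sources.}\quad
  By~\eqref{eq:bonf} and Lemma~\ref{lem:bound}, we have~$\mu_n = 1 + m_{n,2}/2 +
  O(n^{-2})$, and in particular~$\mu_n = 1 + O(n^{-1})$.
  Equations~\eqref{eq:rec} and~\eqref{eq:v:asympt} then give
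  \begin{equation}\label{eq:mean}
    m_{n,2} = \mu_n \mu_{n-1} \frac{v_{n-2}}{v_{n-1}}
    = \frac{1}{n} + \bigO{n^{-2}},
    \qquad\text{whence}\qquad
    \mu_n = 1 + \frac{1}{2n} + \bigO{n^{-2}}.
  \end{equation}

  \medskip\noindent
  \textbf{Step 3: summation.}\quad
  Put~$c_n = \sqrt n\, a_n / \big(e^{n-1} \sfact(n-1)\big) > 0$.
  By Lemma~\ref{lem:moments} we have~$a_n / a_{n-1} = v_{n-1} / \mu_n$, so
  that~\eqref{eq:v:asympt} and~\eqref{eq:mean} yield
  \begin{equation}\label{eq:ratio}
    \frac{c_n}{c_{n-1}}
    = \sqrt{\frac{n}{n-1}} \cdot \frac{v_{n-1}}{e\,(n-1)!} \cdot \frac{1}{\mu_n}
    = 1 + \bigO{n^{-2}}.
  \end{equation}
  The series~$\sum_n \ln(c_n / c_{n-1})$ therefore converges, with
  remainder~$O(n^{-1})$.
  In other words,~$c_n = c \left(1 + O(n^{-1})\right)$ for some~$c > 0$.
  Together with~\eqref{eq:sandwich}, this is the first line of the theorem.
  The second line is obtained by substituting Barnes'
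  formula~\cite{Barnes1900} (see also~\cite[\S 5.17]{DLMF}),
  \begin{equation*}
    \sfact(n-1) \sim e^{\zeta'(-1)}\, n^{-1/12}\, (2\pi)^{n/2}\,
    e^{-\frac34 n^2}\, n^{n^2/2}.
    \qedhere
  \end{equation*}
\end{proof}

\section{Two complements}\label{sec:more}

\subsection{Exact formulas}

For non-negative integers~$K$ and~$k$, the binomial theorem gives
\begin{equation*}
  k!\, \indicator{K = k} = \sum_{j \geq k} \frac{(-1)^{j-k}}{(j-k)!}\, (K)_j.
\end{equation*}
We take expectations at~$K = K_n$ and apply Lemmas~\ref{lem:label}
and~\ref{lem:moments}.
The case~$k = 0$ is the analogue of Robinson's recurrence, and the other cases
count DOAGs: for~$1 \leq k \leq n$,
\begin{equation*}
  a_n = \sum_{j=1}^n \frac{(-1)^{j-1}}{j!}\, v_{n-j}^{\,j}\, a_{n-j}
  \qquad\text{and}\qquad
  D_{n,k} = \sum_{j=k}^n \frac{(-1)^{j-k}}{(j-k)!}\, v_{n-j}^{\,j}\, a_{n-j}.
\end{equation*}
These formulas give~$A_n = 1, 3, 34, 1757, 487656$ for~$n = 1, \ldots, 5$.
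For~$n = 1, \ldots, 6$ they give
\begin{equation*}
  D_n^\star = 1, 1, 4, 57, 3399, 1026944
  \qquad\text{and}\qquad
  D_n = 1, 2, 8, 95, 4858, 1336729,
\end{equation*}
in agreement with the tables of~\cite{PV2025}.

\subsection{Speed of convergence}

The computations of~\cite{PV2025} suggest that~$D_n^\star$ approaches its
equivalent faster than~$D_n$ does.
Keeping one more term in our proof confirms this, and shows that the error terms
of Theorem~\ref{thm:main} are sharp.

\begin{theorem}[First correction terms]
  With the constant~$c$ of Theorem~\ref{thm:main}, we have
  \begin{equation*}
    \frac{\sqrt n\, D_n^\star}{c\, e^{n-1} \sfact(n-1)}
    = 1 + \frac{1}{8n} + \bigO{n^{-2}}
    \quad\text{and}\quad
    \frac{\sqrt n\, D_n}{c\, e^{n-1} \sfact(n-1)}
    = 1 + \frac{9}{8n} + \bigO{n^{-2}}.
  \end{equation*}
\end{theorem}

\begin{proof}
  Equation~\eqref{eq:key} and Lemma~\ref{lem:bound} give~$m_{n,3} = O(n^{-3})$,
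  so that~$\mu_n = 1 + m_{n,2}/2 + O(n^{-3})$ by~\eqref{eq:bonf}.
  Dividing by~$\mu_n$ and using~\eqref{eq:v:asympt} and~\eqref{eq:mean}, we get
  \begin{equation*}
    \frac{1}{\mu_n}
    = 1 - \frac{\mu_{n-1}}{2(n-1)} + \bigO{n^{-3}}
    = 1 - \frac{1}{2n} - \frac{3}{4n^2} + \bigO{n^{-3}}.
  \end{equation*}
  The ratio~\eqref{eq:ratio} is then~$1 - \frac{5}{8n^2} + O(n^{-3})$, and
  summing logarithms gives~$c_n / c = 1 + \frac{5}{8n} + O(n^{-2})$.

  Next,~$\indicator{k=1} = 1 - (k)_2/2$ and~$k! = 1 + (k)_2/2$ for~$k \in \{1,
  2\}$, and for~$k \geq 3$ both equalities hold up to an error of at most~$k! =
  (k)_k$.
  At~$k = K_n$, the expected error is at most~$\sum_{j \geq 3} m_{n,j}$, which
  is~$O(n^{-2})$ by Lemma~\ref{lem:bound}.
  By Lemma~\ref{lem:label} and~\eqref{eq:mean}, it follows that~$D_n^\star / a_n
  = 1 - \frac{1}{2n} + O(n^{-2})$ and~$D_n / a_n = 1 + \frac{1}{2n} +
  O(n^{-2})$.
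  Multiplying by~$c_n / c$ gives the result.
\end{proof}

\section{Conclusion and perspectives}

We have derived the asymptotic number of DOAGs from one identity for the moments
of the number of sources in a labelled model.
The factor~$e^{n-1} \sfact(n-1)$ comes from the choice of the successive lists
of children.
The factor~$n^{-1/2}$ reflects the fact that a labelled graph has a second
source with probability about~$\frac{1}{2n}$.

\subsection*{Perspectives}

\paragraph{Constrained degrees}

The proofs of Lemmas~\ref{lem:label} and~\ref{lem:moments} still apply when the
out-degrees are restricted to a set containing~$0$, provided that~$v_n$ counts
the lists of allowed length.
Lemma~\ref{lem:bound}, however, relies on the growth~$v_n \geq n v_{n-1}$.
This fails for bounded degrees, where another idea is needed.

\paragraph{Random sampling}

The matrix encoding of~\cite{PV2025} also leads to an asymptotically optimal
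uniform sampler of DOAGs, which our argument does not replace.
It would be interesting to know whether the labelled model offers a simpler
sampler with the same complexity.

\end{document}
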